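\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Every finite group is doubly sequenceable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Javaheri's Double Sequencing Conjecture: every finite group has a sequence in which each element occurs exactly twice as a term and exactly twice as a consecutive quotient. The sequence can be chosen to begin and end at the identity. More generally, every finite group has a $k$-fold sequencing for every $k\ge2$. It has one ending at the identity if and only if $k$ is even or its Sylow $2$-subgroups are trivial or non-cyclic. We also answer Javaheri's question on lifting double sequencings to $H\times\Z_2$, and prove his conjecture on frames.
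\end{abstract}

\maketitle

\section{Introduction}

All groups are finite. Let $G$ be a group of order $n$. For a sequence $g_0=1,g_1,\dots,g_{kn-1}$ in $G$, put $\bar g_0=1$ and $\bar g_i=g_{i-1}^{-1}g_i$ for $i\ge1$. The sequence is a \emph{$k$-fold sequencing} if every element of $G$ occurs exactly $k$ times among the $g_i$ and exactly $k$ times among the $\bar g_i$. It is \emph{cyclic} if $g_{kn-1}=1$.

The groups with a $1$-fold sequencing are Gordon's \emph{sequenceable} groups. Many groups are not sequenceable: a non-trivial abelian group is sequenceable if and only if it has exactly one involution \cite{Gor}. A $2$-fold sequencing is called a \emph{double sequencing}. Javaheri's \emph{Double Sequencing Conjecture} \cite{Jav} states that every finite group has one.

\subsection*{Previous results}
Javaheri \cite{Jav} constructed cyclic double sequencings for all sequenceable, R-sequenceable and terraced groups. By \cite{Gor,AKP,AI,And}, this covers abelian groups, groups of odd order, and groups of order at most $87$ other than $64$. He also treated $H\times K$, with $K$ abelian, in three cases:
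\begin{itemize}
\item $H$ is sequenceable or has odd order;
\item $H$ has a cyclic double sequencing and $K$ has no direct summand of order $2$;
\item $H$ is terraced and the primary decomposition of $K$ has at most six factors of order $2$.
\end{itemize}
M\"uyesser and Pokrovskiy \cite{MP} proved that all sufficiently large non-abelian groups are sequenceable. So the conjecture holds for all groups of order at least some non-explicit constant. The general case is recorded as open in \cite{DJ} and, as of November 2026, in \cite[Conjecture 1.3]{Jav2}. For $k\ge3$, $k$-fold sequencings were constructed in \cite{Jav} for sequenceable and R-sequenceable groups.

\subsection*{New results}
We prove the conjecture in full, in its cyclic form.

\begin{theorem}\label{thm:main}
Every finite group has a cyclic double sequencing.
\end{theorem}

In particular, by \cite[Proposition 1.2]{Jav}, every finite group gives a complete double Latin square $(g_i^{-1}g_j)$. Theorem~\ref{thm:main} also leads to a complete answer for all higher multiplicities.

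\begin{theorem}\label{thm:k}
Let $G$ be a finite group and let $k\ge2$. Then $G$ has a $k$-fold sequencing. It has a cyclic $k$-fold sequencing if and only if $k$ is even or the Sylow $2$-subgroups of $G$ are trivial or non-cyclic.
\end{theorem}

By Gordon's theorem, the range $k\ge2$ is best possible. In Section~\ref{sec:aux} we settle two further problems posed in \cite{Jav}. Every cyclic double sequencing of a group $H$ lifts to one of $H\times\Z_2$ (Theorem~\ref{thm:lift}), and $k$-frames exist for all $k$ (Theorem~\ref{thm:frames}). Frames were previously known for $k\le6$, by computer search.

\subsection*{Results used}
An \emph{orthomorphism} of $G$ is a permutation $\theta$ of $G$ such that $x\mapsto x^{-1}\theta(x)$ is also a permutation. Equivalently, $x\mapsto x^{-1}\theta(x)$ is a complete mapping. Apart from textbook facts, the proofs of Theorems~\ref{thm:main} and~\ref{thm:k} use only the following three published theorems.

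\begin{itemize}
\item[(HP)] \emph{A finite group whose Sylow $2$-subgroups are trivial or non-cyclic has an orthomorphism.} This is the Hall--Paige conjecture \cite{HP}, proved by Wilcox, Evans and Bray \cite{Wil,Eva,BCCSZ}.
\item[(K)] \emph{Every non-abelian finite simple group is generated by an involution and one further element.} See King \cite[Theorem 1]{King}, who shows that the second element may even be taken of prime order.
\item[(GH)] \emph{In a group of order $n$ there are elements $x_i,z_i$ $(1\le i\le n-1)$ such that the $x_i$ are distinct, the $z_i$ are distinct, and the products $x_iz_i$ are distinct.} This is the near transversal theorem of Goddyn and Halasz \cite{GH}.
\end{itemize}

All three depend on the classification of finite simple groups. We need (GH) only for odd $k$ in Theorem~\ref{thm:k}. For solvable groups, our proof of Theorem~\ref{thm:main} uses none of them. We do not use \cite{MP}.

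\subsection*{Method}
A cyclic double sequencing is an Euler circuit in a digraph whose arcs cover each row, column and symbol of the Cayley table twice. Vaughan-Lee and Wanless \cite{VW} deduced from (HP) that such double covers always exist. The difficulty is to find a \emph{connected} one. Our main new tool is Proposition~\ref{prop:key}. It builds a family of double covers with $|G|/2$ independent switches, and uses linear algebra to set the switches so that the cover is connected. This handles the non-abelian simple groups. Two lifting lemmas then give the general case by induction.

\section{Covers}

An \emph{arc} of $G$ is a pair $(x,y)\in G\times G$. Its \emph{tail} is $x$, its \emph{head} is $y$, and its \emph{colour} is $x^{-1}y$. The arcs of colour $1$ are the loops. A \emph{$k$-cover} of $G$ is a multiset of arcs in which every element of $G$ occurs exactly $k$ times as a tail, $k$ times as a head, and $k$ times as a colour. Repeated arcs are treated as distinct, and unions of arc sets are multiset unions. A cover is \emph{connected} if the underlying undirected multigraph on the vertex set $G$ is connected.

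Recall that a connected digraph in which each vertex has equal in-degree and out-degree has a directed Euler circuit.

\begin{lemma}\label{lem:euler}
If $G$ has a connected $k$-cover, then $G$ has a cyclic $k$-fold sequencing.
\end{lemma}

\begin{proof}
Let $v_0,v_1,\dots,v_{kn-1},v_0$ be an Euler circuit, rotated so that its last arc $(v_{kn-1},v_0)$ is a loop. Put $g_i=v_0^{-1}v_i$. Every element occurs $k$ times among the $g_i$, and $g_0=g_{kn-1}=1$. The quotients $\bar g_1,\dots,\bar g_{kn-1}$ are the colours of all arcs but the last, and $\bar g_0=1$ is the colour of the last.
\end{proof}

\section{Groups generated by an involution and one other element}

\begin{proposition}\label{prop:key}
Suppose that $G$ has an orthomorphism and that $G=\langle b,t\rangle$, where $t$ is an involution. Then $G$ has a connected $2$-cover.
\end{proposition}

\begin{proof}
Let $\theta$ be an orthomorphism. For $z\in G$, let $x_z$ be the unique element with $x_z^{-1}\theta(x_z)=z$, and put $y_z=\theta(x_z)$. Both $z\mapsto x_z$ and $z\mapsto y_z$ are permutations of $G$.

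\medskip\noindent
\emph{Step 1: a family of $2$-covers.} For $z\in G$ define two pairs of arcs:
\begin{align*}
A_z^{+}&=\{(x_z,y_z),\ (x_zb,y_zt)\}, &&\text{with colours } z \text{ and } b^{-1}zt,\\
A_z^{-}&=\{(x_zb,y_z),\ (x_z,y_zt)\}, &&\text{with colours } b^{-1}z \text{ and } zt.
\end{align*}
For a function $\eps:G\to\{+1,-1\}$ with $\eps(zt)=\eps(z)$ for all $z$, put
\[
D_\eps=\bigcup_{z\in G}A_z^{\eps(z)}.
\]
For either sign, $A_z^{\pm}$ has tails $x_z,x_zb$ and heads $y_z,y_zt$. So every element occurs twice as a tail and twice as a head in $D_\eps$. Also, $A_z^+\cup A_{zt}^+$ and $A_z^-\cup A_{zt}^-$ have the same multiset of colours, namely
\[
z,\quad zt,\quad b^{-1}z,\quad b^{-1}zt.
\]
Taking the union over the cosets $\{z,zt\}$ shows that every colour occurs twice. Hence every $D_\eps$ is a $2$-cover. It remains to choose $\eps$ so that $D_\eps$ is connected.

\medskip\noindent
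\emph{Step 2: a linear criterion.} Let $V$ be the real vector space of formal sums $\sum_{g\in G}c_g[g]$ with $\sum_g c_g=0$. To an arc $(x,y)$ associate the vector $[y]-[x]\in V$. If the vectors of the arcs of $D_\eps$ span $V$, then $D_\eps$ is connected. Indeed, for any component $C$ the functional $\sum_g c_g[g]\mapsto\sum_{g\in C}c_g$ vanishes on all these vectors. It therefore vanishes on $V$, which forces $C=G$.

Define elements of $V$ by
\[
p_z=[y_z]+[y_zt]-[x_z]-[x_zb],\qquad w_z=[y_z]-[y_zt],\qquad u_z=[x_zb]-[x_z].
\]
The vectors of the two arcs of $A_z^{\pm}$ have sum $p_z$ and difference $w_z\pm u_z$. So it suffices to find $\eps$, and a subset $Z\subseteq G$, such that
\begin{equation}\label{eq:goal}
\text{the vectors } p_z\ (z\in G)\ \text{ and }\ w_z+\eps(z)u_z\ (z\in Z)\ \text{ span } V.
\end{equation}

\medskip\noindent
\emph{Step 3: a spanning family.} Form a bipartite multigraph on two copies of the set of left cosets of $\langle t\rangle$. For each $z\in G$ it has an edge, labelled $z$, from $z\langle t\rangle$ in the first copy to $y_z\langle t\rangle$ in the second. This multigraph is $2$-regular, so it is a union of even cycles and has a perfect matching. Let $Z$ be the set of labels of such a matching. Then
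\begin{itemize}
\item[(i)] each coset $\{g,gt\}$ contains exactly one element of $Z$;
\item[(ii)] each coset $\{g,gt\}$ contains $y_z$ for exactly one $z\in Z$.
\end{itemize}
We claim that
\begin{equation}\label{eq:span}
\text{the vectors } p_z\ (z\in G)\ \text{ and }\ w_z\ (z\in Z)\ \text{ span } V.
\end{equation}
Let $f:G\to\R$ be a function whose linear extension vanishes on these vectors. We must show that $f$ is constant. By (ii), vanishing on the $w_z$ with $z\in Z$ gives $f(gt)=f(g)$ for every $g\in G$. Vanishing on $p_z$ then gives
\[
f(x_z)+f(x_zb)=2f(y_z)\qquad(z\in G).
\]
Each of $x_z$, $x_zb$ and $y_z$ runs over $G$ as $z$ does. Hence
\[
\sum_{z\in G}\bigl(f(x_z)-f(x_zb)\bigr)^2
=\sum_{z\in G}\bigl(2f(x_z)^2+2f(x_zb)^2-4f(y_z)^2\bigr)=0.
\]
So $f(gb)=f(g)$ for every $g\in G$ as well. Since $G=\langle b,t\rangle$, the function $f$ is constant. This proves \eqref{eq:span}.

\medskip\noindent
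\emph{Step 4: choosing the signs.} Start with the family \eqref{eq:span} and consider the elements $z\in Z$ one at a time. We replace the member $w_z$ by $w_z+\eps(z)u_z$, choosing $\eps(z)\in\{+1,-1\}$ so that the family still spans $V$. To see that this is possible, let $W$ be the span of all the other members of the current family. If $W=V$, either sign works. Otherwise $W$ is a hyperplane of $V$ that does not contain $w_z$. Then $W$ cannot contain both $w_z+u_z$ and $w_z-u_z$, and we choose one that it does not contain.

When all of $Z$ has been treated, \eqref{eq:goal} holds. By (i), the chosen signs extend uniquely to a function $\eps$ on $G$ with $\eps(zt)=\eps(z)$ for all $z$. The $2$-cover $D_\eps$ is connected.
\end{proof}

\section{Lifting from a quotient}

The next lemma refines the coset-by-coset construction with which Hall and Paige \cite{HP} lifted complete mappings. The new point is that the arcs outside a spanning tree can carry generators of the kernel.

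\begin{lemma}\label{lem:ext}
Let $N$ be a normal subgroup of $G$ of index $m$. Suppose that $N$ has an orthomorphism and is generated by at most $m$ elements. If $G/N$ has a connected $2$-cover, then so does $G$.
\end{lemma}

\begin{proof}
Let $\theta$ be an orthomorphism of $N$, and let $D$ be a connected $2$-cover of $Q=G/N$. Then $D$ has $2m$ arcs. Choose a spanning tree of its underlying multigraph, and choose a loop $e_0$ of $D$. Put $c_e=1$ when $e$ is $e_0$ or one of the $m-1$ tree arcs. To the remaining $m$ arcs assign elements $c_e\in N$ that together generate $N$.

Fix a representative $s_u\in G$ of each coset $u\in Q$. Form $\widetilde D$ by replacing each arc $e=(u,v)$ of $D$ by its $|N|$ \emph{lifts}
\[
\bigl(a\,s_u,\ \theta(a)\,c_e\,s_v\bigr)\qquad(a\in N).
\]
The tails of these lifts run once over the coset $u$, and their heads run once over the coset $v$. Their colours $s_u^{-1}\,a^{-1}\theta(a)\,c_e\,s_v$ run once over $s_u^{-1}Ns_v$, which is the coset $u^{-1}v$. Hence $\widetilde D$ is a $2$-cover of $G$.

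Write $x\sim y$ if $x$ and $y$ lie in the same component of $\widetilde D$. Let $O\subseteq N$ be an orbit of the permutation $\theta$. If $e_0$ is a loop at $u_0$, then its lifts connect all of $Os_{u_0}$. For a tree arc $(u,v)$, the lifts match $Os_u$ bijectively with $Os_v$. Hence $\bigcup_{u\in Q}Os_u$ lies in a single component. That is,
\begin{equation}\label{eq:orbit}
as_u\sim as_v\sim\theta(a)s_v\qquad(a\in N,\ u,v\in Q).
\end{equation}
For any arc $e=(u,v)$ of $D$ and any $a\in N$, we now have $\theta(a)s_v\sim as_u\sim\theta(a)c_es_v$. Since $\theta$ is onto, $as_v\sim ac_es_v$ for all $a\in N$. By \eqref{eq:orbit}, it follows that $as_{u_0}\sim ac_es_{u_0}$ for all $a$ and all $e$. The $c_e$ generate $N$, so $Ns_{u_0}$ lies in one component. By \eqref{eq:orbit} again, this component is $G$.
\end{proof}

The group of order $2$ has no orthomorphism and needs a separate argument.

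\begin{lemma}\label{lem:two}
Let $N=\{1,t\}$ be a normal subgroup of $G$ of order $2$. If $G/N$ has a connected $2$-cover, then so does $G$.
\end{lemma}

\begin{proof}
Let $D$ be a connected $2$-cover of $G/N$. Each coset of $N$ has two elements and is the colour of two arcs of $D$. So there is a bijection $\ell$ from the arcs of $D$ to $G$ such that $\ell(e)$ lies in the coset that is the colour of $e$. Replace each arc $e=(u,v)$ by the two arcs $(x,x\ell(e))$ with $x\in u$. They match the coset $u$ bijectively with the coset $v$, and both have colour $\ell(e)$. The result is therefore a $2$-cover of $G$.

Since $D$ is connected and each arc was replaced by a matching, every component of the new cover meets every coset of $N$. The arc $e$ with $\ell(e)=t$ is a loop at some coset $u$, and its replacements join the two elements of $u$. So there is only one component.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:k}}

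\begin{lemma}\label{lem:gen}
Let $T$ be a non-abelian simple group. If $m\ge2$ and $1\le r\le m$, then $T^r$ is generated by at most $m$ elements.
\end{lemma}

\begin{proof}
Since $T^r$ is a quotient of $T^m$, we may assume that $r=m$. By (K), $T=\langle b,t\rangle$ with $t$ an involution. We have $b^2\ne1$, since otherwise $T$ would be cyclic or dihedral.

Index the factors $T_i$ of $T^m$ by $i\in\Z_m$. Let $c_i\in T^m$ have entry $b$ in position $i$, entry $t$ in position $i+1$, and entry $1$ elsewhere. Let $S$ be the subgroup generated by the $c_i$. It projects onto each factor, so $S\cap T_i$ is normal in $T_i$. This intersection contains $c_i^2\neq1$, so it equals $T_i$. Hence $S=T^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:euler}, it suffices to prove that every group $G$ has a connected $2$-cover. We use induction on $|G|$. For the trivial group, take two loops. Otherwise let $N$ be a minimal normal subgroup of $G$, possibly $G$ itself, and put $m=|G:N|$. By induction, $G/N$ has a connected $2$-cover.

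\emph{Case 1: $|N|=2$.} Apply Lemma~\ref{lem:two}.

\emph{Case 2: $N$ is abelian and $|N|\ge3$.} Then $N$ is elementary abelian, so it is the additive group of a finite field. Multiplication by any scalar other than $0$ and $1$ is an orthomorphism of $N$. By minimality, $N$ is generated by the $G$-conjugacy class of any of its non-identity elements. This class has at most $m$ members, because $N$ centralizes the element. Apply Lemma~\ref{lem:ext}.

\emph{Case 3: $N$ is non-abelian.} Then $N\cong T^r$ for a non-abelian simple group $T$, and $G$ permutes the $r$ simple factors transitively by conjugation. Since $N$ normalizes each factor, $r\le m$. A group with a non-trivial cyclic Sylow $2$-subgroup has a subgroup of index $2$, and $N$ has no such subgroup. So $N$ has an orthomorphism by (HP). If $m\ge2$, apply Lemmas~\ref{lem:gen} and~\ref{lem:ext}. If $m=1$, then $G\cong T$, and we apply (K) and Proposition~\ref{prop:key}.
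\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let $n=|G|$. We have just shown that $G$ has a connected $2$-cover. Let $D$ be the union of $\lfloor k/2\rfloor\ge1$ copies of it. If $k$ is even, then $D$ is a connected $k$-cover, and Lemma~\ref{lem:euler} applies.

Now let $k$ be odd, so that $D$ is a connected $(k-1)$-cover. If the Sylow $2$-subgroups of $G$ are trivial or non-cyclic, then (HP) gives an orthomorphism $\theta$. Adding the arcs $(x,\theta(x))$, $x\in G$, to $D$ gives a connected $k$-cover, and Lemma~\ref{lem:euler} applies again.

Finally, let $k$ be odd and let a Sylow $2$-subgroup be cyclic of order $2^a\ge2$. We show that a $k$-fold sequencing exists and that none is cyclic.

Take $x_i,z_i$ as in (GH), and let $z$ be the element missing from the $z_i$. The $n-1$ arcs $(x_i,x_iz_iz^{-1})$ have distinct tails and distinct heads, and their colours are the non-identity elements of $G$. Let $u$ be the missing tail and $v$ the missing head. Add these arcs to $D$, together with one auxiliary arc $(u,v)$. The resulting digraph is connected, and all its in-degrees and out-degrees equal $k$. Choose an Euler circuit $v_0,\dots,v_{kn-1},v_0$ whose last arc is the auxiliary one, and put $g_i=v_0^{-1}v_i$. Every element occurs $k$ times among the $g_i$. Among $\bar g_1,\dots,\bar g_{kn-1}$, every non-identity element occurs $k$ times and the identity occurs $k-1$ times. Since $\bar g_0=1$, this is a $k$-fold sequencing.

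By Burnside's normal complement theorem, there is a surjective homomorphism $\pi:G\to\Z_{2^a}$ whose kernel has odd order $s$. Every $k$-fold sequencing satisfies
\[
\pi(g_{kn-1})=\sum_{i=0}^{kn-1}\pi(\bar g_i)=ks\sum_{j\in\Z_{2^a}}j=2^{a-1}\ne0,
\]
so none is cyclic.
\end{proof}

\section{Lifts and frames}\label{sec:aux}

The two results of this section are elementary and do not depend on the preceding ones.

\subsection{Lifting a given sequence to $H\times\Z_2$}
Javaheri \cite[Section 3]{Jav} showed that if $m\not\equiv2\pmod4$, then every cyclic double sequencing of $H$ has a \emph{lift} to $H\times\Z_m$. Here this means a cyclic double sequencing of $H\times\Z_m$ whose projection to $H$ is the given sequence repeated $m$ times. He asked whether the same holds for $m=2$ \cite[Section 6]{Jav}. Lemma~\ref{lem:two} does not answer this, because it does not control the order in which the arcs are traversed.

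\begin{theorem}\label{thm:lift}
Every cyclic double sequencing $h_0,\dots,h_{2n-1}$ of a group $H$ of order $n$ has a lift to $H\times\Z_2$.
\end{theorem}

\begin{proof}
For $n=1$, take second coordinates $0,1,1,0$. Let $n\ge2$. Read the indices of $h$ modulo $2n$, so that $\bar h_i=h_{i-1}^{-1}h_i$ for all $i$. The identity occurs among the $\bar h_i$ at $i=0$ and at one other index $j$, with $1\le j\le 2n-1$. Put $v=h_{j-1}=h_j$. Then $v\ne1$, because the identity occurs among the terms only in positions $0$ and $2n-1$.

\medskip\noindent
\emph{Step 1: an auxiliary function $\delta$.} For functions $\gamma,\delta:H\to\F_2$, consider the bilinear form
\[
B(\gamma,\delta)=\sum_{i\in\Z_{2n}}\gamma(\bar h_i)\bigl(\delta(h_{i-1})+\delta(h_i)\bigr)
=\sum_{i\in\Z_{2n}}\bigl(\gamma(\bar h_i)+\gamma(\bar h_{i+1})\bigr)\delta(h_i).
\]
Its matrix is square, so its left kernel $L$ and right kernel $R$ have the same dimension $d$. Every element occurs exactly twice among the $h_i$ and exactly twice among the $\bar h_i$. Therefore:
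\begin{itemize}
\item $\gamma\in L$ if and only if $\gamma(\bar h_i)+\gamma(\bar h_{i+1})$ depends only on $h_i$; we then call this value $U_\gamma(h_i)$;
\item $\delta\in R$ if and only if $\delta(h_{i-1})+\delta(h_i)$ depends only on $\bar h_i$; we then call this value $\Delta_\delta(\bar h_i)$.
\end{itemize}

Let $L_0$ be the $2$-dimensional space of functions that are constant on $H\setminus\{1\}$. We claim that $L_0$ is the kernel of the linear map $\gamma\mapsto U_\gamma|_{H\setminus\{1,v\}}$ on $L$. The constant functions lie in $L$ and have $U_\gamma=0$. The indicator function $\chi$ of $\{1\}$ lies in $L$, and $U_\chi$ is the indicator function of $\{1,v\}$. So $L_0$ is contained in the kernel. Conversely, let $\gamma$ be in the kernel. After adding $\chi$ if necessary, $U_\gamma$ vanishes outside $\{v\}$. Then $\gamma(\bar h_{j+1})=\gamma(\bar h_{j+2})=\dots=\gamma(\bar h_{j+2n-1})$, so $\gamma$ is constant. This proves the claim.

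The image of this map thus has dimension $d-2$. Hence there is a set $I\subseteq H\setminus\{1,v\}$ of $d-2$ coordinates such that
\begin{equation}\label{eq:info}
\gamma\in L\ \text{ and }\ U_\gamma|_I=0\quad\Longrightarrow\quad\gamma\in L_0 .
\end{equation}
Since $\dim R=d$, some non-zero $\delta_0\in R$ vanishes on the $d-1$ points of $I\cup\{1\}$. Put $\delta=1+\delta_0\in R$ and $\Delta=\Delta_\delta$. Then $\delta$ equals $1$ on $I\cup\{1\}$ and is not constant. In particular $\Delta(z)=1$ for some $z$, whereas $\Delta(1)=0$.

\medskip\noindent
\emph{Step 2: a linear system.} Consider the following equations in unknowns $a_0,\dots,a_{2n-1}\in\F_2$, where $0\le i<i'\le 2n-1$:
\begin{align*}
(\mathrm V_x)\quad & a_i+a_{i'}=1 &&\text{if } h_i=h_{i'}=x\in\delta^{-1}(0)\cup\{1,v\};\\
(\mathrm C_z)\quad & a_{i-1}+a_i+a_{i'-1}+a_{i'}=1 &&\text{if } \bar h_i=\bar h_{i'}=z\ne1\text{ and }\Delta(z)=0.
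\end{align*}
We show that the left-hand sides are linearly independent. Suppose that a combination with coefficients $\mu(x)$ on $(\mathrm V_x)$ and $\gamma(z)$ on $(\mathrm C_z)$ vanishes. Extend $\mu$ and $\gamma$ by zero to all of $H$. The coefficient of $a_i$ is $\mu(h_i)+\gamma(\bar h_i)+\gamma(\bar h_{i+1})$. Hence $\gamma\in L$ and $U_\gamma=\mu$. There is no equation $(\mathrm V_x)$ with $x\in I$, so $\mu|_I=0$. By \eqref{eq:info}, $\gamma$ is constant on $H\setminus\{1\}$. But $\gamma$ vanishes at $1$ and at every $z$ with $\Delta(z)=1$. So $\gamma=0$, and then $\mu=0$. The system therefore has a solution.

\medskip\noindent
\emph{Step 3: the lift.} Extend a solution by $a_{i+2n}=a_i+\delta(h_i)$, and read the indices of $a$ modulo $4n$. Put $\bar a_i=a_{i-1}+a_i$, so that $\bar a_{i+2n}=\bar a_i+\Delta(\bar h_i)$.

For each $x\in H$, the four values $a_i$ with $i\in\Z_{4n}$ and $h_i=x$ are $0,0,1,1$ in some order. This is automatic if $\delta(x)=1$, and follows from $(\mathrm V_x)$ if $\delta(x)=0$. In the same way, using $(\mathrm C_z)$, for each $z\ne1$ the four values $\bar a_i$ with $\bar h_i=z$ are $0,0,1,1$. For $z=1$, the equations $(\mathrm V_1)$ and $(\mathrm V_v)$ give
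\[
\bar a_{2n}=\bar a_0=a_{2n-1}+\delta(1)+a_0=0,\qquad \bar a_{j+2n}=\bar a_j=1 .
\]
In particular $a_{4n-1}=a_0$. Thus $g_i=(h_i,\,a_i+a_0)$, for $0\le i\le 4n-1$, is the required lift.
\end{proof}

\subsection{Frames}
Let $E=(\Z_2)^k$. A \emph{$k$-frame} \cite[Section 4]{Jav} is a sequence $(z_i)$ in $E$, indexed modulo $4|E|$, such that every element of $E$ occurs
\begin{itemize}
\item[(F1)] exactly twice among the $z_i$ with $i\equiv0,3\pmod4$;
\item[(F2)] exactly twice among the $z_i$ with $i\equiv1,2\pmod4$;
\item[(F3)] exactly once among the $z_i+z_{i+1}$ with $i\equiv0\pmod4$, and exactly once among those with $i\equiv2\pmod4$;
\item[(F4)] exactly twice among the $z_i+z_{i+1}$ with $i$ odd.
\end{itemize}
The following statement was conjectured in \cite{Jav}.

\begin{theorem}\label{thm:frames}
A $k$-frame exists for every $k\ge1$.
\end{theorem}

\begin{proof}
For $k=1,2$, frames are listed in \cite[Table 1]{Jav}. Let $k\ge3$. Write $E=\F_2\times F$, where $F$ is the field of order $2^{k-1}$, and let $\lambda$ generate $F^\times$. Note that $\lambda\ne1$.

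Let $V_0,V_1,V_2,V_3$ be disjoint copies of $\{0\}\times F$, $E$, $E$ and $\{1\}\times F$, respectively. For every $(c,a)\in E$ draw the following four arcs.
\[
\begin{array}{c|c|c}
\text{layers}&\text{arc}&\text{sum of its ends}\\\hline
V_0\to V_1&(0,a)\to(c,\lambda a)&(c,\ (1+\lambda)a)\\
V_1\to V_2&(c,a)\to(c,\lambda a)&(0,\ (1+\lambda)a)\\
V_2\to V_3&(c,a)\to(1,\lambda a)&(c+1,\ (1+\lambda)a)\\
V_3\to V_0&(1,a)\to(0,\lambda a+c)&(1,\ (1+\lambda)a+c)
\end{array}
\]
The in-degrees and out-degrees equal $2$ on $V_0\cup V_3$ and $1$ on $V_1\cup V_2$.

This digraph is connected. Indeed, from every vertex there is a directed walk to $V_0$. From $(0,a)\in V_0$ there are directed walks to $(0,\lambda^4a)$ and to $(0,\lambda^4a+1)$ in $V_0$. Since $|F^\times|$ is odd, $\lambda^4$ generates $F^\times$. So the walks of the first kind connect all $(0,a)\in V_0$ with $a\ne0$, and a walk of the second kind joins $(0,0)$ to $(0,1)$.

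Let $(z_i)$ be the sequence of elements of $E$ read along an Euler circuit that starts in $V_0$. Its $i$th vertex lies in $V_{i\bmod4}$. The degrees give (F1) and (F2). The first and third rows of the table give (F3), and the second and fourth rows together give (F4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} B. Alspach, D. L. Kreher and A. Pastine, \emph{The Friedlander--Gordon--Miller conjecture is true}, Australas. J. Combin. \textbf{67} (2017), 11--24.

\bibitem{And} B. A. Anderson, \emph{Bailey's conjecture holds through 87 except possibly for 64}, J. Combin. Math. Combin. Comput. \textbf{12} (1992), 187--195.

\bibitem{AI} B. A. Anderson and E. C. Ihrig, \emph{All groups of odd order have starter-translate 2-sequencings}, Australas. J. Combin. \textbf{6} (1992), 135--146.

\bibitem{BCCSZ} J. N. Bray, Q. Cai, P. J. Cameron, P. Spiga and H. Zhang, \emph{The Hall--Paige conjecture, and synchronization for affine and diagonal groups}, J. Algebra \textbf{545} (2020), 27--42.

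\bibitem{DJ} L. de Wolf and M. Javaheri, \emph{Harmonious sequences in groups with a unique involution}, Comb. Theory \textbf{5} (2025), no.~3, \#8.

\bibitem{Eva} A. B. Evans, \emph{The admissibility of sporadic simple groups}, J. Algebra \textbf{321} (2009), 105--116.

\bibitem{GH} L. Goddyn and K. Halasz, \emph{All group-based Latin squares possess near transversals}, J. Combin. Des. \textbf{28} (2020), 358--365.

\bibitem{Gor} B. Gordon, \emph{Sequences in groups with distinct partial products}, Pacific J. Math. \textbf{11} (1961), 1309--1313.

\bibitem{HP} M. Hall and L. J. Paige, \emph{Complete mappings of finite groups}, Pacific J. Math. \textbf{5} (1955), 541--549.

\bibitem{Jav} M. Javaheri, \emph{Doubly sequenceable groups}, arXiv:2208.14334.

\bibitem{Jav2} M. Javaheri, \emph{Partial sequencings and other combinatorial aspects of large groups}, arXiv:2511.19285, revised November 2026.

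\bibitem{King} C. S. H. King, \emph{Generation of finite simple groups by an involution and an element of prime order}, J. Algebra \textbf{478} (2017), 153--173.

\bibitem{MP} A. M\"uyesser and A. Pokrovskiy, \emph{A random Hall--Paige conjecture}, Invent. Math. \textbf{240} (2025), 779--867.

\bibitem{VW} M. Vaughan-Lee and I. M. Wanless, \emph{Latin squares and the Hall--Paige conjecture}, Bull. London Math. Soc. \textbf{35} (2003), 191--195.

\bibitem{Wil} S. Wilcox, \emph{Reduction of the Hall--Paige conjecture to sporadic simple groups}, J. Algebra \textbf{321} (2009), 1407--1428.

\end{thebibliography}

\end{document}
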